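\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Local approximation by solutions of nonlocal equations of arbitrary type: nonlinear terms, optimal cost\\ and variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Dipierro, Savin and Valdinoci states that the solutions of linear equations with constant coefficients, built from derivatives and fractional Laplacians, are locally dense in $C^k$. We prove that exact solutions remain dense when arbitrary smooth nonlinear terms of lower order, with variable coefficients, are added. No ellipticity or well-posedness is assumed, and the solutions are smooth and supported in a fixed set. For linear equations we obtain the optimal cost $\exp(C\eps^{-1/\alpha})$ of approximating a $C^{k+\alpha}$ function within $\eps$. In contrast, if one leading coefficient varies, however slightly, all solutions may vanish.
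\end{abstract}

\section{Introduction}

The purpose of this paper is to show that every function is locally close to an exact solution of a semilinear nonlocal equation, even an ill-posed one, and to determine, in the linear case, how large this solution has to be. A model statement is the following.

\begin{theorem}\label{MODEL}
Let $s\in(0,1)$, $A\in\R\setminus\{0\}$, $R>1$, let $m\ge1$ and $k\ge0$ be integers, and let $F$ be a smooth real function. For every $f\in C^k([-1,1]\times\overline{B_1})$ and $\eps\in(0,1)$ there exists $u\in C^\infty_c((-R,R)\times B_R)$ such that
\begin{align*}
&\partial_t^m u+A(-\Delta_X)^su=F(t,X,u,\partial_tu,\dots,\partial_t^{m-1}u)\quad\text{in }(-1,1)\times B_1,\\
&\|u-f\|_{C^k((-1,1)\times B_1)}\le\eps .
\end{align*}
If $F=0$ and $\|f\|_{C^{k+\alpha}}\le1$ with $\alpha>0$, one can achieve $|u|\le\exp(C\eps^{-1/\alpha})$, and the exponent $1/\alpha$ cannot be lowered.
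\end{theorem}

No growth or sign condition is imposed on $F$. The values $m=1,2$ give the fractional heat and wave equations, whereas for $m\ge3$ the Cauchy problem is ill posed in both directions of time.

Theorem~\ref{MODEL} is a special case of Theorems~\ref{MAIN} and~\ref{COST} below. To state them we adopt the setting of~\cite{DSV}. We write $z=(x,X)\in\R^\nu$, with local variables $x\in\R^d$, $d\ge0$, and nonlocal variables $X=(X_1,\dots,X_N)\in\R^{n_1}\times\dots\times\R^{n_N}$, $N\ge1$. We work in the cylinders
\[
\Cy_r:=B^d_r\times B_r^{n_1}\times\dots\times B_r^{n_N}\supseteq B_r^\nu ,
\]
and consider
\begin{equation}\label{LAMBDA}
\Lambda:=p(\partial_x)+\sum_{j=1}^NA_j(-\Delta_{X_j})^{s_j},
\end{equation}
where $p$ is any real polynomial, $s_j\in(0,1)$ and $A_j\in\R\setminus\{0\}$. A group of variables with $A_j=0$ is simply counted among the local ones.

We say that a real polynomial $p_*$ is \emph{of lower order} if
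\begin{equation}\label{LOWER}
|p_*(\zeta)|\le C\Big(1+\sum_{\beta\ne0}|\partial^\beta p(\zeta)|\Big)\qquad\text{for all }\zeta\in\C^d .
\end{equation}
Constants are always of lower order. For the local operators $\sum_ja_j\partial_{x_j}^{m_j}$ of~\cite{DSV}, the definition admits every $\partial_{x_j}^i$ with $i<m_j$ and $a_j\ne0$. If $p$ has degree two and nondegenerate quadratic part, of any signature, it admits the whole gradient $\nabla_x$. We fix polynomials $p_1,\dots,p_J$ of lower order and set
\[
\J u:=\big(p_1(\partial_x)u,\dots,p_J(\partial_x)u\big).
\]
All functions in the theorems are real-valued. Our main result is:

\begin{theorem}\label{MAIN}
Let $F\in C^\infty(\R^\nu\times\R^J)$, $R>1$, $k\in\N$, $f\in C^k(\overline{\Cy_1})$ and $\eps>0$. Then there exists $u\in C^\infty_c(\Cy_R)$ such that
\begin{align}
&\Lambda u=F(z,\J u)\quad\text{in }\Cy_1,\label{EQ}\\
&\|u-f\|_{C^k(\Cy_1)}\le\eps.\label{CLOSE}
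\end{align}
\end{theorem}

For instance, Theorem~\ref{MAIN} applies to the equations
\[
(-\Delta_{X_1})^{s_1}u-(-\Delta_{X_2})^{s_2}u=F(z,u)
\qquad\text{and}\qquad
\Delta_xu+(-\Delta_X)^su=F(z,u,\nabla_xu).
\]
For linear equations we determine the size of $u$. It turns out that the exponent depends neither on the orders nor on the type of $\Lambda$.

\begin{theorem}\label{COST}
Let $\Lambda$ be any operator as in~\eqref{LAMBDA}, $R>1$, $k\in\N$ and $\alpha>0$.

\emph{(i)} Suppose that $F$ is affine in $\J u$, with smooth coefficients depending on $z$. There exists $C>0$ such that, whenever $\|f\|_{C^{k+\alpha}(\overline{\Cy_1})}\le1$ and $\eps\in(0,1)$, the function $u$ of Theorem~\ref{MAIN} can be chosen with
\[
\|u\|_{L^\infty(\R^\nu)}\le\exp(C\eps^{-1/\alpha}).
\]

\emph{(ii)} There exists $c>0$ such that, for every small $\eps>0$, one can find $f$ with $\|f\|_{C^{k+\alpha}(\overline{\Cy_1})}\le1$ for which every bounded $u$ with $\Lambda u=0$ in $B_1^\nu$ and $\|u-f\|_{C^k(B_1^\nu)}\le\eps$ satisfies
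\[
\|u\|_{L^\infty(\R^\nu)}\ge\exp(c\,\eps^{-1/\alpha}).
\]
\end{theorem}

Since the type of $\Lambda$ plays no role, one would like to let all the coefficients vary. This is impossible. Given $\delta\in(0,1)$, consider the following operators, in which every variable is one-dimensional:
\begin{align*}
\Lambda_1&:=\partial_t+(-\Delta_{X_1})^s-(1+\delta t)(-\Delta_{X_2})^s, &&s\in(0,1),\\
\Lambda_2&:=\partial_t^2+\partial_{x_2}+(1+\delta t)\partial_{x_3}+(-\Delta_X)^s, &&s\in(0,1),\\
\Lambda_3&:=\partial_t^2+(-\Delta_X)^s+\delta t\,\partial_X, &&s\in(\tfrac13,1).
\end{align*}

\begin{theorem}\label{FALSE}
For each $i\in\{1,2,3\}$ there is a residual set of potentials $q\in C^\infty(\overline{\Cy_1})$ with the following property. Let $\Omega\subseteq\Cy_1$ be open, and let $u\in L^\infty(\R^\nu)\cap C(\Omega)$ solve $\Lambda_iu+qu=0$ in $\Omega$ in the sense of distributions. Then $u=0$ in $\Omega$ if $i\in\{1,2\}$, and $u=0$ on $\Omega\cap\{t=0\}$ if $i=3$.
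\end{theorem}

When $\delta=0$ the solutions are dense for every $q$, by Theorem~\ref{MAIN}. Thus none of the quantities $(-\Delta_{X_j})^{s_j}u$, $\partial_{x_j}^{m_j}u$, $\nabla_Xu$ can be added in general to the arguments of $F$, not even linearly and with a small coefficient. We do not classify the variable leading coefficients for which density survives, and we do not estimate the cost for nonlinear $F$.
\medskip

The density of $s$-harmonic functions was discovered in~\cite{DSV17}. The main theorem of~\cite{DSV} is the case $F=0$, $p(\partial_x)=\sum_ja_j\partial^{m_j}_{x_j}$ of Theorem~\ref{MAIN} on the unit ball, with a radius $R$ depending on $f$ and $\eps$. Higher powers of the Laplacian and Caputo derivatives, which we do not consider, were treated in~\cite{CDV,Kr}, again for linear equations with constant coefficients. A nonlinear statement for the fractional Laplacian, with a small error left in the equation, is in~\cite{DSVdiv}.

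Potentials and exterior data in a prescribed set can be handled by the duality method of~\cite{GSU}; see~\cite{RS,KLW,Zi} for evolution equations. This method starts from a well-posed exterior value problem, and so it does not reach the general operator~\eqref{LAMBDA}. R\"uland and Salo~\cite{RS} raised the question of the cost in the theorem of~\cite{DSV}. For the fractional heat equation, with error measured in $L^2$, they obtained the bound $\exp(C\eps^{-\sigma})$ with an unspecified $\sigma$. Their solutions have zero initial datum and exterior datum in a prescribed set, which we do not require. For the fractional Laplacian they showed in~\cite{RS2} that an exponential cost is unavoidable.
\medskip

We also mention an application to population dynamics. In~\cite[Theorem~3]{DSV} the logistic equation
\[
\partial_tu+(-\Delta)^su=(\sigma-u)u
\]
is solved with $u$ close to the resource $\sigma$, after $\sigma$ has been modified so that the right-hand side vanishes. By Theorem~\ref{MODEL}, a smooth resource need not be modified, and $u$ can be made to follow any prescribed profile. As in~\cite{DSV}, $u$ may change sign outside the region where the equation holds.
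\medskip

The proof of Theorem~\ref{MAIN} has two parts. In Section~\ref{S:EXT} we show that data placed outside $\Cy_1$ produce any right-hand side up to a small error. To remove this error, we build in Sections~\ref{S:LIN}--\ref{S:CONST} a right inverse of the linearized operator, which takes the place of well-posedness. We treat linear equations, together with their cost, in Section~\ref{S:COST}, and the general case in Section~\ref{S:END}. Theorem~\ref{FALSE} is proved in Section~\ref{S:FALSE}. Two auxiliary lemmas of a classical nature are proved in Appendices~A and~B.

\section{Producing arbitrary right-hand sides from exterior data}\label{S:EXT}

The next lemma is a quantitative form of the argument of M.~Riesz~\cite{Ri} based on inversion and moments, combined with duality as in~\cite{GSU,RS}. In the proofs, functions may be complex-valued.

\begin{lemma}\label{EXT}
Let $s\in(0,1)$, $M\in\N$, and let $W$ be a ball with closure in $\R^n\setminus\overline{B_1}$. There exists $C>0$ such that, for all $\lambda\ge1$ and $|\xi|\le\lambda$, there is $\varphi\in C_c^\infty(W)$ with
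\[
\|(-\Delta)^s\varphi-e^{i\xi\cdot X}\|_{C^M(\overline{B_1})}\le e^{-\lambda}
\qquad\text{and}\qquad|\varphi|\le e^{C\lambda}.
\]
\end{lemma}

\begin{proof}
Put $b:=n+2s$. Let $v$ be a linear functional of norm one on $C^M(\overline{B_1})$, acting in the variable $X$, and set
\[
V(Y):=\langle v,|X-Y|^{-b}\rangle,\qquad
U(y):=\big\langle v,(1-2X\cdot y+|X|^2|y|^2)^{-b/2}\big\rangle ,
\]
so that $V(Y)=|Y|^{-b}U(Y/|Y|^2)$ for $|Y|>1$. Fix $\rho<1$ such that $B_\rho$ contains the image of $W$ under inversion. Then $U$ is holomorphic and bounded, uniformly in $v$, in a fixed connected complex neighborhood of $\overline{B_\rho}$. Hence
\begin{equation}\label{SMALL}
|U|\le C\|V\|_{L^1(W)}^\vartheta
\end{equation}
in a fixed complex ball around the origin, for some $\vartheta\in(0,1)$. This is the usual propagation of smallness: the Lipschitz bound on $U$ turns smallness in $L^1$ into uniform smallness on a real cube, the two-constants theorem in each variable gives smallness on a polydisc, and the three-circles theorem carries it to the origin.

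Let $U_j$ be the homogeneous part of degree $j$ of $U$, and $P_j(\zeta):=\langle v,(X\cdot\zeta)^j\rangle$. Expanding $|X-Y|^{-b}$ in powers of $X$ and comparing homogeneities in $Y$, we find
\[
U_j(Y)=\frac{(-1)^j}{j!}\,P_j(\partial)|Y|^{-b}\qquad\text{for }|Y|=1 .
\]
Write $P_j=\sum_{2i+l=j}|\zeta|^{2i}H_l$, with $H_l$ harmonic and homogeneous of degree $l$. We have
\[
H_l(\partial)\Delta^i|Y|^{-b}=(-1)^l\prod_{r=0}^{i-1}(b+2r)(b+2r+2-n)\prod_{r=0}^{l-1}(b+2i+2r)\;H_l(Y)\,|Y|^{-b-2i-2l}.
\]
Since $b>n$, the product of the positive numerical factors is at least $j!$. By orthogonality of spherical harmonics, $\|P_j\|_{L^2(\partial B_1)}\le\|U_j\|_{L^2(\partial B_1)}$. For polynomials of degree $j$, the supremum on the sphere is at most $C^{j+1}$ times the $L^2$ norm. So~\eqref{SMALL} and Cauchy's estimates give $|P_j(\xi)|\le C^{j+1}|\xi|^j\|V\|^\vartheta_{L^1(W)}$. Summing and using Young's inequality,
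\begin{equation}\label{DUAL}
|\langle v,e^{i\xi\cdot X}\rangle|\le\sum_j\frac{|P_j(\xi)|}{j!}\le Ce^{C\lambda}\|V\|_{L^1(W)}^\vartheta\le\frac12e^{-\lambda}+e^{C'\lambda}\|V\|_{L^1(W)}.
\end{equation}
For $\varphi\in C_c^\infty(W)$ we have $\langle v,(-\Delta)^s\varphi\rangle=-c_{n,s}\int\varphi V$ with $c_{n,s}>0$. Thus the right-hand side of~\eqref{DUAL} is the supremum of $|v|$ over the convex balanced set
\[
\big\{(-\Delta)^s\varphi+h:\ \varphi\in C_c^\infty(W),\ c_{n,s}|\varphi|\le e^{C'\lambda},\ \|h\|_{C^M}\le\tfrac12e^{-\lambda}\big\}.
\]
By the Hahn--Banach theorem, $e^{i\xi\cdot X}$ lies in the closure of this set.
\end{proof}

From now on we assume, as we may, that $R\le2$. We fix $R'\in(1,R)$ and a ball $W$ with closure in $B^{n_1}_{R'}\setminus\overline{B_1^{n_1}}$, and we put $\mathcal W:=\Cy_R\cap\{X_1\in W\}$.

\begin{corollary}\label{EXT2}
Let $M\in\N$. For $\lambda\ge1$ and $\zeta\in\R^\nu$ with $|\zeta|\le\lambda$ there is $\varphi\in C_c^\infty(\mathcal W)$ with
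\[
\|\Lambda\varphi-e^{i\zeta\cdot z}\|_{C^M(\Cy_1)}\le C\lambda^Me^{-\lambda}\qquad\text{and}\qquad|\varphi|\le e^{C\lambda}.
\]
In particular, the functions $\Lambda\varphi$ with $\varphi\in C_c^\infty(\mathcal W)$ are dense in $C^\infty(\overline{\Cy_1})$.
\end{corollary}

\begin{proof}
If $\varphi$ is supported in $\mathcal W$, then $\Lambda\varphi=A_1(-\Delta_{X_1})^{s_1}\varphi$ in $\Cy_1$, because the other terms of $\Lambda$ act at fixed $X_1$. Multiply the function of Lemma~\ref{EXT} by $A_1^{-1}$, by the exponential in the remaining variables, and by a cutoff in those variables.
\end{proof}

\section{A right inverse of the linearized operator}\label{S:LIN}

We transplant $\Lambda$ to the torus $\T^\nu=(\R/2\pi\Z)^\nu$, which contains $\Cy_2$. We write $D=-i\nabla$, $D_j=-i\nabla_{X_j}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The symbol $\|\cdot\|_k$ denotes the $C^k$ norm on $\T^\nu$ or on $\overline{\Cy_1}$, according to the domain of the function, and $|\cdot|_k$ denotes the norm of $H^k(\T^\nu)$.

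Choose real cutoffs $\chi_0\in C_c^\infty(B_R^d)$ and $\chi_j\in C_c^\infty(B_R^{n_j})$, equal to $1$ on the balls of radius $R'$, in such a way that $\chi_j^2+\psi_j^2=1$ with $\psi_j\in C^\infty(\T^{n_j})$ real. Let $\chi:=\chi_0\chi_1\cdots\chi_N$, and define on $\T^{n_j}$
\[
L_j:=\chi_j(-\Delta_{X_j})^{s_j}\chi_j+\psi_j|D_j|^{2s_j}\psi_j=:|D_j|^{2s_j}+K_j .
\]
Here $(-\Delta_{X_j})^{s_j}$ is the operator on $\R^{n_j}$ and $|D_j|^{2s_j}$ is the periodic Fourier multiplier. The kernel of the latter is the periodization of the kernel of the former, so the two differ by a smooth kernel on $B_2\times B_2$. Moreover
\[
\chi_jS\chi_j+\psi_jS\psi_j=S-\tfrac12[\chi_j,[\chi_j,S]]-\tfrac12[\psi_j,[\psi_j,S]]
\]
for any operator $S$. Hence $K_j$ is a symmetric pseudodifferential operator of order $2s_j-2<0$. We set
\[
H_0:=\sum_jA_j|D_j|^{2s_j},\qquad K:=\sum_jA_jK_j,\qquad\widetilde\Lambda:=p(\partial_x)+H_0+K .
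\]
These operators preserve real functions, and by construction
\begin{equation}\label{TRANS}
\Lambda(\chi v)=\widetilde\Lambda v\quad\text{in }\Cy_1,\qquad\text{for every }v\in C^\infty(\T^\nu).
\end{equation}

\begin{proposition}\label{RIGHT}
For every large enough integer $r$ and every $M>0$ there are constants $C_k$ with the following property. If $c=(c_1,\dots,c_J)$ and $g$ are real and smooth on $\overline{\Cy_1}$, and $\|c\|_r\le M$, then there is a real $v\in C^\infty(\T^\nu)$ such that
\[
\widetilde\Lambda v+c\cdot\J v=g\quad\text{in }\Cy_1
\qquad\text{and}\qquad
\|v\|_k\le C_k\big(\|g\|_{k+r}+\|c\|_{k+r}\|g\|_r\big)\quad\text{for all }k\in\N.
\]
\end{proposition}

We prove this in the next two sections. Since $\Cy_1$ is convex, it has an extension operator which is bounded in all the $C^k$ norms at once~\cite[Chapter~VI]{St}. So we may assume that $c$ and $g$ are defined on $\T^\nu$. It suffices to find a complex $v$, since we can then take its real part. By Sobolev embedding, it suffices to prove the estimate in the form
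\begin{equation}\label{TAME}
|v|_k\le C_k\big(|g|_{k+1}+\|c\|_{k+1}|g|_2\big),\qquad k\ge1 .
\end{equation}

We use two elementary facts. Call an operator $B$ on $C^\infty(\T^\nu)$ \emph{regular} if $B$ and all its iterated commutators with the $\partial_{z_i}$ are bounded in $L^2$. Multiplications by smooth functions are regular, and so is $K$. First, if $S$ is a Fourier multiplier, $B$ is regular and $S+B$ has a bounded inverse in $L^2$, then
\begin{equation}\label{SMOOTH}
(S+B)^{-1}\text{ preserves }C^\infty(\T^\nu).
\end{equation}
Indeed, the conjugate of $B$ by a translation depends smoothly on the translation in operator norm, and hence so does the conjugate of $(S+B)^{-1}$. Second, if the sequences $a_i$ and $b_i$ are logarithmically convex up to constants, as the $C^i$ or $H^i$ norms of a function are, then
\begin{equation}\label{CONVEX}
a_ib_{k-i}\le C_k(a_1b_{k-1}+a_kb_0)\qquad\text{for }1\le i\le k .
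\end{equation}

\section{Proof of Proposition~\ref{RIGHT} when $p$ is not constant}\label{S:NONCONST}

Here we invert $p(\partial_x)+H_0$ in a space with a Gaussian weight in $x$, in which all the other terms become small. The choice of weight is suggested by an inequality of Tr\`eves~\cite{Tr}. We need the following form of H\"ormander's fundamental solution~\cite[Section~3.1]{Ho}, whose proof is recalled in Appendix~A.

\begin{lemma}\label{FUND}
Let $P\ne0$ be a polynomial of degree at most $m$ in $d$ variables. There is a linear map $E:C_c^\infty(\R^d)\to C^\infty(\R^d)$, commuting with derivatives, such that $P(\partial)E=I$ and
\[
\|e^{-|y|}Q(\partial)Eg\|_{L^2}\le C(d,m)\,\|e^{|y|}g\|_{L^2}
\]
for every polynomial $Q$ with $|Q|\le\sum_\beta|\partial^\beta P|$ on $\C^d$.
\end{lemma}

Put $p_0:=1$. As $p$ is not constant, one of its derivatives of positive order is a nonzero constant. So~\eqref{LOWER} gives
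\begin{equation}\label{LOWER2}
|p_i|\le C\sum_{\beta\ne0}|\partial^\beta p|\quad\text{on }\C^d,\qquad i=0,\dots,J.
\end{equation}
Let $\tau\ge1$ and $\phi(x):=|\tau x|^2$. For $a\in\Z^d$ put $y_a:=\tau x-a$ and $\phi_a:=\phi-|y_a|^2$. The function $\phi_a$ is affine, and
\[
e^{-\phi_a}\partial_xe^{\phi_a}=2\tau a+\tau\partial_{y_a}.
\]
Given $\mu\in\R$, apply Lemma~\ref{FUND}, in the variable $y_a$, to $P(\zeta):=p(2\tau a+\tau\zeta)+\mu$. By~\eqref{LOWER2},
\[
|p_i(2\tau a+\tau\zeta)|\le C\tau^{-1}\sum_\beta|\partial^\beta P(\zeta)| .
\]
Hence $E_{a,\mu}:=e^{\phi_a}Ee^{-\phi_a}$ is a right inverse of $p(\partial_x)+\mu$, commutes with derivatives, and satisfies
\begin{equation}\label{PIECE}
\big\|e^{-\phi_a-|y_a|}p_i(\partial_x)E_{a,\mu}g\big\|_{L^2}\le C\tau^{-1}\big\|e^{-\phi_a+|y_a|}g\big\|_{L^2},
\end{equation}
with $C$ independent of $\tau$, $a$ and $\mu$.

Let $E_a$ act on the Fourier mode $e^{i\Xi\cdot X}$ as $E_{a,\mu}$, with $\mu=\sum_jA_j|\Xi_j|^{2s_j}$. Then $E_a$ is a right inverse of $p(\partial_x)+H_0$ and commutes with all the $\partial_{z_i}$. By Parseval's identity it satisfies~\eqref{PIECE} with norms taken in $(x,X)$.

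Choose $\kappa\in C_c^\infty(\R^d)$ whose integer translates add up to $1$, put $\kappa_a:=\kappa(y_a)$, and define on $\T^\nu$
\[
T_iw:=\chi_0\sum_ap_i(\partial_x)E_a(\kappa_a\chi_0w),\qquad i=0,\dots,J .
\]
The sum is finite. Commuting $T_i$ with a derivative only differentiates the cutoffs, so $T_i$ is regular. Since $|y_a|\le C$ on the support of $\kappa_a$, estimate~\eqref{PIECE} says that
\[
e^{-\phi}p_i(\partial_x)E_a(\kappa_a\chi_0w)=e^{-|y_a|^2+|y_a|}h_a,
\qquad\|h_a\|_{L^2}\le C\tau^{-1}\|e^{-\phi}\kappa_a\chi_0w\|_{L^2}.
\]
We have $\sum_ae^{-2|y_a|^2+2|y_a|}\le C$ and $\sum_a|\kappa_a|^2\le C$. The Cauchy--Schwarz inequality in $a$ therefore gives
\begin{equation}\label{GAIN}
\|e^{-\phi}T_iw\|_{L^2}\le C\tau^{-1}\|e^{-\phi}w\|_{L^2},
\end{equation}
where $x$ ranges over $[-\pi,\pi)^d$ and $C$ does not depend on $\tau$.

For $|x|<1$, the function $v:=T_0w$ satisfies
\[
\widetilde\Lambda v+c\cdot\J v=(I+B)w,\qquad\text{where}\quad B:=KT_0+\sum_{i=1}^Jc_iT_i .
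\]
The operator $K$ commutes with the weight. By~\eqref{GAIN} we can fix $\tau$, depending on $M$, so that $B$ has norm at most $1/2$ in the weighted space. Then $I+B$ is invertible in $L^2(\T^\nu)$, with a bound depending only on $M$. We take $w:=(I+B)^{-1}g$, which is smooth by~\eqref{SMOOTH}. Differentiating the equation for $w$ and using~\eqref{CONVEX}, we get
\[
|w|_k\le C_k\Big(|g|_k+\sum_{i=1}^k(1+\|c\|_i)|w|_{k-i}\Big)
\le C_k\big(|g|_k+|w|_{k-1}+\|c\|_k|g|_0\big).
\]
By induction $|w|_k\le C_k(|g|_k+\|c\|_k|g|_0)$. Since $T_0$ is regular, \eqref{TAME} follows.\qed

\section{Proof of Proposition~\ref{RIGHT} when $p$ is constant}\label{S:CONST}

Now all the $p_i$ are constant, so the operator to be inverted is $H_0+K+q$, where $q:=p+\sum_ic_ip_i$ is real. The local variables, if there are any, are parameters, and no weight in $x$ can make $q$ small. Instead we add absorption outside the cylinder and use a positive commutator with dilations, in the spirit of~\cite{Mo}.

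Let $n:=n_1+\dots+n_N$ and $s:=\min_js_j$. Choose a real $\gamma\in C^\infty(\T^n)$ whose zero set is exactly $\Gamma:=\prod_j\overline{B_1^{n_j}}$. For $\sigma\in(0,1]$ put
\[
P:=H_0+K+q-i(\gamma^2+\sigma).
\]

\begin{lemma}\label{APRIORI}
Let $r$ be large enough and let $q\in C^\infty(\T^n)$ be real, with $\|q\|_{C^r}\le M$. Then
\[
\|v\|_{H^s(\T^n)}\le C\|Pv\|_{H^1(\T^n)}\qquad\text{for all }v\in C^\infty(\T^n),
\]
where $C$ depends on $M$, but not on $q$ or $\sigma$.
\end{lemma}

\begin{proof}
In this proof $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\T^n)$. Set
\[
S^2:=\sum_j\|\langle D_j\rangle^{s_j}v\|^2\qquad\text{and}\qquad Y:=\|Pv\|_{H^1}+\|v\| .
\]
We first show that $S\le CY$. Fix $j$. We use the pseudodifferential calculus in $X_j$ only, with the other variables as parameters. Only finitely many derivatives of $q$ enter the estimates.

Let $r_j:=\max\{s_j,\frac12\}$ and $G:=\langle D_j\rangle^{r_j}$, and note that $2r_j-1\le s_j$. The operator $H_0+K+q$ is symmetric, and only its part $A_jK_j+q$ fails to commute with $G^2$. The commutators of $G^2$ with $A_jK_j+q$ and with $\gamma$ have order $2r_j-1$ in $X_j$. Therefore
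\[
-\Im(Pv,G^2v)=\|G(\gamma v)\|^2+\sigma\|Gv\|^2+O(S\|v\|).
\]
The left-hand side is at most $\|Pv\|_{H^1}\|\langle D_j\rangle^{2r_j-1}v\|\le YS$. Thus
\begin{equation}\label{DAMP}
\|G(\gamma v)\|^2+\sigma\|Gv\|^2\le CSY .
\end{equation}

Next let $Z:=b\cdot\nabla_{X_j}+\frac12\operatorname{div}b$, where $b$ is a smooth real vector field on $\T^{n_j}$ with $b(X_j)=X_j$ in $B_2$. Then $Z$ is skew-symmetric, it commutes with $L_i$ for $i\ne j$, and $[A_jK_j+q,Z]$ is bounded in $L^2$. Since $r_j\ge\frac12$, we also have
\[
|((\gamma^2+\sigma)v,Zv)|\le C\big(\|G(\gamma v)\|^2+\sigma\|Gv\|^2+\|v\|^2\big)\le CSY .
\]
It follows that
\[
2\Re(Pv,Zv)=A_j\big([|D_j|^{2s_j},Z]v,v\big)+O(SY).
\]
As $|(Pv,Zv)|=|(ZPv,v)|\le CSY$, we obtain, whatever the sign of $A_j$,
\begin{equation}\label{VIRIAL}
\big|\big([|D_j|^{2s_j},Z]v,v\big)\big|\le CSY .
\end{equation}
The commutator in~\eqref{VIRIAL} has order $2s_j$, and its principal symbol equals $2s_j|\xi|^{2s_j}$ over $B_2$. Take a smooth real $\varrho(X_j)$ equal to $0$ in $B_{3/2}$ and to $1$ outside $B_2$. For large $C_0$ the operator
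\[
[|D_j|^{2s_j},Z]+C_0\,\varrho\langle D_j\rangle^{2s_j}\varrho
\]
has positive principal symbol. Since $\varrho/\gamma$ is smooth, $\|\langle D_j\rangle^{s_j}(\varrho v)\|\le C\|G(\gamma v)\|$. So G\aa rding's inequality, \eqref{DAMP} and~\eqref{VIRIAL} give $\|\langle D_j\rangle^{s_j}v\|^2\le CSY$. Summing over $j$, we conclude that
\begin{equation}\label{COMPACT}
\|v\|_{H^s}\le CS\le C\big(\|Pv\|_{H^1}+\|v\|\big).
\end{equation}

It remains to remove the last term. If this were impossible, there would be $q_l$, $\sigma_l$ and $v_l$ with $\|v_l\|=1$ and $\|P_lv_l\|_{H^1}\to0$. By~\eqref{COMPACT}, a subsequence of $v_l$ converges in $L^2$ to some $v$ with $\|v\|=1$. Since $\|\gamma v_l\|^2\le-\Im(P_lv_l,v_l)\to0$, the function $v$ is supported in $\Gamma$. Passing to the limit outside $\Gamma$, we get $(H_0+K)v=0$ there.

We test this equation with $\varphi(X_1)h(X_2,\dots,X_N)$, where $\varphi\in C_c^\infty(W)$ and $h$ is smooth. This gives
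\[
\int_\Gamma v\,h\,(-\Delta)^{s_1}\varphi\,dX=0 .
\]
By Lemma~\ref{EXT} all the Fourier coefficients of $v$ vanish, a contradiction.
\end{proof}

We now let $q$ depend on $x$ as well, and regard $P$ as an operator in $L^2(\T^\nu)$. It is a bounded perturbation of the self-adjoint operator $H_0$, and both $P$ and its adjoint are bounded below by $\sigma$. So $P$ is invertible, and $v:=P^{-1}g$ is smooth by~\eqref{SMOOTH}.

Write $|v|_{k,t}:=\|\langle D\rangle^k\langle D_X\rangle^tv\|_{L^2}$. Integrating Lemma~\ref{APRIORI} in $x$ gives $|v|_{0,s}\le C|g|_{0,1}$. We apply the same inequality to the derivatives of $v$ of order at most $k$. Since $H_0$ commutes with derivatives and $K-i\gamma^2$ is regular,
\begin{equation}\label{HIGH}
|v|_{k,s}\le C_k\Big(|g|_{k+1}+\sum_{i=1}^k(1+\|q\|_{i+1})\,|v|_{k-i,1}\Big).
\end{equation}
For every $\eta>0$ we have
\begin{equation}\label{ABSORB}
|v|_{k-1,1}\le|v|_{k-s,s}\le\eta|v|_{k,s}+C_{k,\eta}|v|_{0,s}.
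\end{equation}
For $k=1$, these two estimates give $|v|_{0,1}\le|v|_{1,s}\le C|g|_2$. For general $k$, the sum in~\eqref{HIGH} is at most $C_k(|v|_{k-1,1}+\|q\|_{k+1}|v|_{0,1})$ by~\eqref{CONVEX}, and the first term is absorbed by~\eqref{ABSORB}. This proves~\eqref{TAME} uniformly in $\sigma$.

Along a sequence $\sigma\to0$ the solutions converge in $C^\infty(\T^\nu)$. Since $\gamma=0$ in $\Cy_1$, the limit solves $(H_0+K+q)v=g$ there.\qed

\section{Proof of Theorem~\ref{MAIN} when $F$ is affine, and of Theorem~\ref{COST}}\label{S:COST}

Let $S_\lambda$ be the Fourier multiplier on $\T^\nu$ with symbol $\rho(\zeta/\lambda)$, where $\rho\in C_c^\infty(B_1^\nu)$ is real, even and equal to $1$ near the origin.

\begin{proof}[Proof of Theorem~\ref{COST}(i)]
Write the equation as $\Lambda u+c\cdot\J u=g_0$. Extend $c$, $g_0$ and $f$ from $\overline{\Cy_1}$ to $\T^\nu$, with $\|f\|_{C^{k+\alpha}}\le C$. For $\lambda\ge1$ the function $f_\lambda:=S_\lambda f$ satisfies $\|f-f_\lambda\|_k\le C\lambda^{-\alpha}$. Consider the residual
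\[
g:=g_0-\widetilde\Lambda f_\lambda-c\cdot\J f_\lambda .
\]
Apart from $g_0$, it is a finite sum of fixed regular operators applied to trigonometric polynomials with frequencies in $B^\nu_\lambda$ and norm at most $C\lambda^C$. The matrix element of a regular operator between the frequencies $\zeta$ and $\zeta'$ decays faster than any power of $|\zeta-\zeta'|$. Hence all the Fourier coefficients of $g$ are at most $C\lambda^C$, and $|\widehat g(\zeta)|\le C_L|\zeta|^{-L}$ for $|\zeta|\ge2\lambda$ and every $L$.

Let $r$ be as in Proposition~\ref{RIGHT}. We apply Corollary~\ref{EXT2}, with $M=k+r$, to each of the $O(\lambda^\nu)$ frequencies with $|\zeta|<2\lambda$, add the results with the coefficients $\widehat g(\zeta)$, and take the real part. We obtain $\varphi\in C_c^\infty(\mathcal W)$ with
\[
|\varphi|\le e^{C\lambda}\qquad\text{and}\qquad\|g-\Lambda\varphi\|_{C^{k+r}(\Cy_1)}\le C\lambda^{-\alpha}.
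\]
Proposition~\ref{RIGHT} provides $v$ with $\widetilde\Lambda v+c\cdot\J v=g-\Lambda\varphi$ in $\Cy_1$ and $\|v\|_k\le C\lambda^{-\alpha}$. By~\eqref{TRANS},
\[
u:=\chi(f_\lambda+v)+\varphi
\]
solves the equation in $\Cy_1$. Moreover $\|u-f\|_{C^k(\Cy_1)}\le C\lambda^{-\alpha}$ and $|u|\le e^{C\lambda}$. We conclude by taking for $\lambda$ a large multiple of $\eps^{-1/\alpha}$.
\end{proof}

For the lower bound we show that solutions are exponentially small on Gaussian wave packets with a noncharacteristic frequency, as in analytic microlocal analysis~\cite{Sj}.

\begin{proof}[Proof of Theorem~\ref{COST}(ii)]
Let $m(\zeta)$ be the symbol of the transpose $\Lambda^t$, and let $m_*$ be its homogeneous part of highest degree $\mu>0$. Since $m_*$ is a sum of nonzero homogeneous functions of disjoint groups of variables, there is $\omega\in\R^\nu$, with all coordinates nonzero, such that $m_*(\omega)\ne0$. For some $\rho>0$ and all large $\lambda$, the function $\lambda^{-\mu}m(\lambda\zeta)$ is then holomorphic and bounded away from zero in the complex ball $|\zeta-\omega|<3\rho$. Let
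\[
\psi(z):=\Big(\frac\lambda{2\pi}\Big)^{\nu/2}e^{i\lambda\omega\cdot z-\lambda|z|^2/2},
\qquad\text{so that}\qquad
\|\psi\|_{L^1}=1,\quad\widehat\psi(\zeta)=e^{-|\zeta-\lambda\omega|^2/(2\lambda)}.
\]
Take $\beta\in C_c^\infty(B_{2\rho}(\omega))$ equal to $1$ in $B_\rho(\omega)$, and define $v$ by
\[
\widehat v(\zeta):=(i\zeta_1)^k\,\beta(\zeta/\lambda)\,\widehat\psi(\zeta)/m(\zeta).
\]
Then $\Lambda^tv-\partial_{z_1}^k\psi$ is $O(e^{-c\lambda})$ in every Schwartz seminorm.

We claim that $v$ and its derivatives, multiplied by any polynomial, are $O(e^{-c\lambda})$ for $|z|\ge\frac12$. Each such function has the form
\[
\int a(\zeta)\,e^{iz\cdot\zeta-(\zeta-\lambda\omega)^2/(2\lambda)}\,d\zeta,
\]
where $a$ is supported in $B_{2\rho\lambda}(\lambda\omega)$, extends holomorphically to $|\zeta-\lambda\omega|<\rho\lambda$, and is bounded by a power of $\lambda$. Move the contour to $\zeta+i\eta\lambda\beta_1(\zeta/\lambda)z/|z|$, where $\eta:=\min\{\rho/4,1/2\}$ and $\beta_1\in C_c^\infty(B_{\rho/2}(\omega),[0,1])$ equals $1$ in $B_{\rho/4}(\omega)$. On the new contour the real part of the exponent is at most
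\[
-\frac{\eta\lambda}4\beta_1(\zeta/\lambda)-\frac{|\zeta-\lambda\omega|^2}{2\lambda}\le-c\lambda ,
\]
which proves the claim.

Let $\kappa\in C_c^\infty(B_1^\nu,[0,1])$ equal $1$ in $B_{1/2}^\nu$. Since $\Lambda^t$ is bounded from $W^{l,1}$ to $L^1$ for large $l$, we have shown that
\[
\|\Lambda^t(\kappa v)-\partial_{z_1}^k(\kappa\psi)\|_{L^1(\R^\nu)}\le Ce^{-c\lambda}.
\]
So every bounded solution $u\in C^k(B_1^\nu)$ of $\Lambda u=0$ in $B_1^\nu$ satisfies
\[
\Big|\int\kappa\psi\,\partial^k_{z_1}u\Big|\le Ce^{-c\lambda}\|u\|_{L^\infty}.
\]
Now take $f:=c_0\lambda^{-k-\alpha}\cos(\lambda\omega\cdot z)$, with $c_0>0$ so small that $\|f\|_{C^{k+\alpha}}\le1$. For large $\lambda$ we have $|\int\kappa\psi\,\partial_{z_1}^kf|\ge2c_1\lambda^{-\alpha}$, with $c_1>0$. Choose $\lambda$ so that $c_1\lambda^{-\alpha}=\eps$. Then $\|u-f\|_{C^k(B^\nu_1)}\le\eps$ forces $\eps\le Ce^{-c\lambda}\|u\|_{L^\infty}$, which gives the result for small $\eps$.
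\end{proof}

\section{Completion of the proof of Theorem~\ref{MAIN}}\label{S:END}

After a preliminary approximation, we may assume that $f\in C_c^\infty(\Cy_R)$. For real $v\in C^\infty(\T^\nu)$ define
\[
\Phi(v):=\widetilde\Lambda v-F(z,\J(f+v))+F(z,\J f)\in C^\infty(\overline{\Cy_1}).
\]
Then $\Phi(0)=0$, and Proposition~\ref{RIGHT} gives a right inverse of $\Phi'(v)$ with a fixed loss of derivatives. The Nash--Moser iteration, carried out in Appendix~B, yields:

\begin{lemma}\label{NM}
Given $k\in\N$ and $\eps>0$, there are $M\in\N$ and $\eta>0$ such that, for every real $h\in C^\infty(\overline{\Cy_1})$ with $\|h\|_M\le\eta$, there is a real $v\in C^\infty(\T^\nu)$ with $\Phi(v)=h$ and $\|v\|_k\le\eps$.
\end{lemma}

The point is that $M$ and $\eta$ are fixed before the large exterior datum is chosen. By Corollary~\ref{EXT2} there is a real $\varphi\in C_c^\infty(\mathcal W)$ such that
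\[
h:=F(z,\J f)-\Lambda f-\Lambda\varphi
\]
satisfies $\|h\|_M\le\eta$ on $\overline{\Cy_1}$. Take $v$ from Lemma~\ref{NM} and set
\[
u:=f+\varphi+\chi v\in C_c^\infty(\Cy_R).
\]
In $\Cy_1$ we have $u=f+v$, which gives~\eqref{CLOSE}. Moreover, by~\eqref{TRANS},
\[
\Lambda u=F(z,\J f)-h+\widetilde\Lambda v=F(z,\J(f+v))=F(z,\J u)\quad\text{in }\Cy_1,
\]
which is~\eqref{EQ}.\qed

\section{Variable leading coefficients and proof of Theorem~\ref{FALSE}}\label{S:FALSE}

We construct approximate solutions of the transposed equation, as in H\"ormander's necessary condition for solvability~\cite[Chapter~VI]{Ho}, and then use them to perturb the potential. The idea that nonsolvability can be turned into the absence of homogeneous solutions goes back to Nirenberg~\cite{Ni}; see also~\cite{JT}.

\begin{lemma}\label{QUASI}
Let $q$ be real and smooth. Let $B\subset\Cy_1$ be a ball, with center on $\{t=0\}$ if $i=3$. There is $C_0$ such that, for every $L$ and all small $h>0$, there is a real $v_h\in C_c^\infty(B)$ with
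\[
\|v_h\|_{L^2}^2\ge ch,\qquad\|v_h\|_{C^k}\le C_{k,L}\,h^{-C_0k}\ \ (k\in\N),\qquad\|(\Lambda_i^t+q)v_h\|_{L^1(\R^\nu)}\le C_L\,h^L .
\]
\end{lemma}

\begin{proof}
We first record that, for $a\in C_c^\infty(\R)$ and $|\xi|\to\infty$,
\begin{equation}\label{TAYLOR}
e^{-i\xi X}(-\Delta)^s(e^{i\xi X}a)=|\xi|^{2s}\sum_{j<l}\binom{2s}{j}\xi^{-j}D^ja+O_{L^1}(|\xi|^{2s-l}).
\end{equation}
To see this, split $a$ smoothly into frequencies below $|\xi|/2$ and above $|\xi|/4$. The high part decays faster than any power of $|\xi|$ in every $W^{j,1}$, and $(-\Delta)^s$ maps $W^{2,1}$ to $L^1$. On the low part, the remainder is $|\xi|^{2s}\xi^{-l}\rho(D/\xi)D^la$ for a fixed $\rho\in C_c^\infty(\R)$.

Write $z=(t,y)$, let $(t_0,y_0)$ be the center of $B$, and put $\tau:=(t-t_0)/h$. We let $\Lambda_i^t+q$ act on functions $e^{i\zeta\cdot z}a(\tau,y)$ and multiply the result by $\mathfrak n\,e^{-i\zeta\cdot z}$, with the following choices:
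\[
\begin{array}{lll}
i=1:&\zeta=\big(0,\ (1+\delta t_0)^{1/(2s)}h^{-1/s},\ h^{-1/s}\big),&\mathfrak n=-h,\\[3pt]
i=2:&\zeta=\big(h^{-2},\ 2(1+\delta t_0)h^{-4},\ -2h^{-4},\ h^{-2/s}\big),&\mathfrak n=h^3/(2\sqrt{-1}),\\[3pt]
i=3:&\zeta=(\xi^s,\,-\xi),\ \text{ where }\xi^{1-s}=2h^{-2},&\mathfrak n=h\xi^{-s}/(2\sqrt{-1}).
\end{array}
\]
The variables are ordered as $(t,X_1,X_2)$, $(t,x_2,x_3,X)$ and $(t,X)$ respectively. We expand the fractional Laplacians by~\eqref{TAYLOR}, and $q$ by Taylor's formula in $t-t_0=h\tau$. In each case the largest constant terms cancel, and the resulting operator on $a$ is
\begin{equation}\label{MODELOP}
\partial_\tau+\delta\tau+\mathcal E_h+\mathcal R_h .
\end{equation}
Here $\mathcal R_h$ collects the remainders of the expansions. The term $\mathcal E_h$ is a finite sum of positive powers of $h$ times differential operators independent of $h$, with coefficients polynomial in $\tau$ and smooth in $y$. The powers are at least $\min\{1,\frac1s-1\}$ for $i=1$, at least $1$ for $i=2$, and at least $\min\{1,\frac{3s-1}{1-s}\}$ for $i=3$.

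Let $\mathcal A$ consist of the products of $e^{-\delta\tau^2/2}$ with polynomials in $\tau$ whose coefficients are smooth functions of $y$, supported in a fixed small ball around $y_0$. Then $\mathcal E_h$ preserves $\mathcal A$. The operator $\partial_\tau+\delta\tau$ has a right inverse $\mathcal I$ on $\mathcal A$, given by integrating the polynomial from $0$, and it annihilates $a_0:=e^{-\delta\tau^2/2}b(y)\in\mathcal A$, where $b\not\equiv0$ is fixed. Put
\[
a:=\sum_{j<l}(-\mathcal I\mathcal E_h)^ja_0,\qquad\text{so that}\qquad
(\partial_\tau+\delta\tau+\mathcal E_h)a=\mathcal E_h(-\mathcal I\mathcal E_h)^{l-1}a_0 .
\]
The difference $a-a_0$ is a finite combination of fixed elements of $\mathcal A$, with coefficients tending to zero with $h$. If the expansions are long enough and $l$ is large, the operator~\eqref{MODELOP} therefore maps $a$ to a function whose $L^1$ norm is smaller than any prescribed power of $h$.

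Multiply $e^{i\zeta\cdot z}a$ by a fixed cutoff in $t$ equal to $1$ near $t_0$. This adds an exponentially small error. Since $|\zeta|$ and $|\mathfrak n|^{-1}$ are bounded by fixed powers of $1/h$, the resulting function satisfies the three estimates. The operator is real, so either its real or its imaginary part can be taken as $v_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FALSE}]
Let $B$ be a ball as in Lemma~\ref{QUASI}, with rational center and radius, and let $M\in\N$. Let $\mathcal F_{B,M}$ be the set of $q$ for which there exists $u$ with
\[
\|u\|_{L^\infty(\R^\nu)}\le M,\qquad u\ge1\ \text{ a.e. in }B,\qquad\Lambda_iu+qu=0\ \text{ in }B .
\]
Since $\Lambda_i^t$ maps $C_c^\infty(B)$ into $L^1(\R^\nu)$, weak-$*$ compactness shows that $\mathcal F_{B,M}$ is closed.

Given $q$ and $k$, take $L>C_0k+2$ and $v_h$ as in Lemma~\ref{QUASI}, and put $q_h:=q+h^{L-2}v_h$. Then $q_h\to q$ in $C^k$. If $|u|\le M$ and $u\ge1$ in $B$, then, for small $h$,
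\[
\int u\,(\Lambda_i^t+q_h)v_h\ge h^{L-2}\int v_h^2-MC_Lh^L\ge ch^{L-1}-MC_Lh^L>0 .
\]
So $q_h\notin\mathcal F_{B,M}$, and $\mathcal F_{B,M}$ has empty interior.

The potentials lying in none of these countably many sets form a residual set. Suppose that a solution $u$ as in the statement is nonzero at a point of $\Omega$, with $t=0$ if $i=3$. Then a multiple of $u$ is at least $1$ on one of our balls $B\subset\Omega$, and so $q$ belongs to some $\mathcal F_{B,M}$.
\end{proof}

\section*{Appendix A -- Fundamental solutions and proof of Lemma~\ref{FUND}}

Write $\widetilde P:=\sum_\beta|\partial^\beta P|$. For every nonzero polynomial $P$ there is $\theta\in\R^d$, with $|\theta|\le1$, such that $w\mapsto P(w\theta)$ has no zero on the unit circle of $\C$. The same $\theta$ works for nearby polynomials of degree at most $m$. By compactness of the set $\{\widetilde P(0)=1\}$, there are a finite set $\Theta\subset\overline{B_1^d}$ and $c>0$, depending only on $d$ and $m$, such that
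\[
\max_{\theta\in\Theta}\min_{|w|=1}|P(w\theta)|\ge c\widetilde P(0).
\]
Applying this to $P(i\xi+\cdot)$, we choose $\theta(\xi)\in\Theta$ measurably so that the points $\zeta:=i\xi+w\theta(\xi)$, $|w|=1$, satisfy
\[
|P(\zeta)|\ge c\widetilde P(i\xi)\ge c'\widetilde P(\zeta).
\]
The second inequality is Taylor's formula. Note also that $\widetilde P$ is bounded away from zero. With $\widetilde g(\zeta):=\int e^{-y\cdot\zeta}g(y)\,dy$, define
\[
Eg(y):=\frac1{(2\pi)^{d+1}}\int_{|w|=1}\int_{\R^d}e^{y\cdot\zeta}\,\frac{\widetilde g(\zeta)}{P(\zeta)}\,d\xi\,|dw| .
\]
Then $Eg$ is smooth and $E$ commutes with derivatives. The mean value property in $w$ and Fourier inversion give $P(\partial)Eg=g$.

For fixed $w$ and $\theta\in\Theta$, the contribution of the set $\{\theta(\xi)=\theta\}$ to $Q(\partial)Eg$ is $e^{w\theta\cdot y}$ times a Fourier multiplier, bounded by $1/c'$, applied to $e^{-w\theta\cdot y}g$. Since $|w\theta\cdot y|\le|y|$, the estimate follows from Plancherel's theorem.\qed

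\section*{Appendix B -- The iteration and proof of Lemma~\ref{NM}}

We follow the scheme of Moser~\cite{Mos}, in a form close to~\cite{SR}. Assume $\eps\le1$ and fix $r\ge k$ large. For $\|v\|_{2r}\le1$, the standard estimates for compositions give
\[
\|\Phi(v)\|_j\le C_j(1+\|v\|_{j+r}),\qquad\|\Phi'(v)w\|_r\le C\|w\|_{2r},
\]
and, if also $\|w\|_{2r}\le1$,
\[
\|\Phi(v+w)-\Phi(v)-\Phi'(v)w\|_r\le C\|w\|_{2r}^2 .
\]
Moreover $\Phi'(v)=\widetilde\Lambda+c\cdot\J$, with real coefficients satisfying $\|c\|_j\le C_j(1+\|v\|_{j+r})$. By Proposition~\ref{RIGHT}, the equation $\Phi'(v)w=g$ has a solution with
\begin{equation}\label{INV}
\|w\|_j\le C_j\big(\|g\|_{j+r}+\|v\|_{j+2r}\|g\|_r\big)\qquad\text{for all }j.
\end{equation}
The operators $S_\theta$ of Section~\ref{S:COST} satisfy $\|S_\theta w\|_{j+i}\le C\theta^i\|w\|_j$ and $\|w-S_\theta w\|_j\le C\theta^{-i}\|w\|_{j+i}$.

Let $\theta_0\ge2$ be large, $\theta_{l+1}:=\theta_l^{3/2}$, and
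\[
M:=(4r+9)(2r+6)+r,\qquad\eta:=\theta_0^{-8}.
\]
Starting from $v_0:=0$, put $e_l:=h-\Phi(v_l)$, solve $\Phi'(v_l)w_l=e_l$ as in~\eqref{INV}, and set $v_{l+1}:=v_l+S_{\theta_l}w_l$. We prove by induction that
\begin{equation}\label{IND}
\|v_l\|_{2r}\le\eps\qquad\text{and}\qquad\|e_l\|_r\le\theta_l^{-8}.
\end{equation}
This holds for $l=0$; assume it up to the index $l$. The constants below do not depend on $l$, $\theta_0$ or $h$.

Let $b_{l,j}:=1+\|h\|_{j+r}+\|v_l\|_{j+2r}$. By~\eqref{INV},
\[
\|w_l\|_0\le C\theta_l^{-8},\qquad\|w_l\|_j\le C_jb_{l,j},\qquad b_{l+1,j}\le C_j\theta_l^{2r}b_{l,j},
\]
and likewise at the earlier indices. Since $\theta_0\cdots\theta_{l-1}\le\theta_l^2$ and $C_j^{\,l}\le C_j'\theta_l$, it follows that
\[
\|w_l\|_j\le C_j\theta_l^{4r+1}(1+\|h\|_{j+r}).
\]
Interpolating between the orders $0$ and $j=(4r+9)i$, we get
\begin{equation}\label{STEP}
\|w_l\|_i\le C_i\,\theta_l^{-7}\big(1+\|h\|_{(4r+9)i+r}\big)\qquad\text{for every }i .
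\end{equation}
In particular $\|w_l\|_{2r+6}\le C\theta_l^{-7}$, by the choice of $M$. Hence $\|v_{l+1}\|_{2r}\le C\sum_{i\le l}\theta_i^{-7}\le\eps$, and
\[
\|e_{l+1}\|_r\le C\|w_l-S_{\theta_l}w_l\|_{2r}+C\|S_{\theta_l}w_l\|_{2r}^2\le C\theta_l^{-13}\le\theta_l^{-12}=\theta_{l+1}^{-8},
\]
provided $\theta_0$ is large enough. This proves~\eqref{IND}.

By~\eqref{STEP} the sequence $v_l$ converges in every $C^i$. Its limit $v$ satisfies $\Phi(v)=h$ and $\|v\|_k\le\eps$.\qed

\end{document}
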